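\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\p{\partial}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Complete K\"ahler metrics on Hermitian manifolds]{Complete K\"ahler metrics on nonpositively curved Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete noncompact Hermitian manifold with nonpositive Chern bisectional curvature and quasi-negative first Ricci curvature carries a complete K\"ahler metric. This answers a question of M.-C. Lee. If the first Ricci curvature is uniformly negative at infinity, we obtain a complete K\"ahler-Einstein metric. Neither result needs any boundedness of curvature or torsion.
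\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Hermitian manifold and let $\Ric(g)=-\ddb\log\det g$ be its first Ricci curvature. If the Chern connection has nonpositive bisectional curvature, then $-\Ric(g)$ is a closed nonnegative form. Suppose that $\Ric(g)$ is also quasi-negative, that is, negative definite at some point. One would like to spread this strict sign over $M$ and so produce a K\"ahler metric. On compact manifolds, Lee \cite{Lee1} did this with a Hermitian curvature flow, following Liu's work \cite{Liu} in the K\"ahler case. He then proved the following noncompact version.

\begin{thm}[{\cite[Theorem 1.2]{Lee2}}]\label{lee}
Assume that $g$ is complete, $M$ is noncompact, the Chern bisectional curvature is nonpositive and $\Ric(g)$ is quasi-negative. Assume also that the Riemannian curvature, the Chern curvature and the torsion are bounded. Then $M$ has a K\"ahler metric, not known to be complete. If $\Ric(g)$ is uniformly negative off a compact set, then $M$ has a complete negative K\"ahler-Einstein metric of bounded curvature.
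\end{thm}

Whether the first conclusion can be improved to a \emph{complete} K\"ahler metric was left open in \cite{Lee2}. We show that it can, and we remove the three boundedness assumptions from both existence statements.

\begin{thm}\label{main}
Let $(M,g)$ be a complete noncompact Hermitian manifold with nonpositive Chern bisectional curvature and quasi-negative first Ricci curvature.
\begin{enumerate}
\item[(i)] There is $U\in C^\infty(M)$ such that $-\Ric(g)+\ddb U$ is a complete K\"ahler metric.
\item[(ii)] If $\Ric(g)\le-\delta_0 g$ outside a compact set for some $\delta_0>0$, then $M$ has a unique complete K\"ahler metric with $\Ric(g_{KE})=-g_{KE}$.
\end{enumerate}
\end{thm}

We do not assert that $g_{KE}$ has bounded curvature in this generality. Under the assumptions of Theorem \ref{lee} it does, by uniqueness.

\begin{rem}
Let $X$ be the Iwasawa manifold, which is compact, Chern flat and not K\"ahler. The product $X\times\C$ shows that quasi-negativity cannot be dropped. Completeness of $g$ cannot be dropped either. In $X\times\C$, join $X\times\{|w|<1\}$ by a thin tube to a boundary point $z_0$ of a distant unit coordinate ball. Multiply the metric on the ball by $\exp\chi(|z-z_0|^2)$, where $\chi$ is smooth, convex and vanishes exactly on $(-\infty,1]$. The resulting domain satisfies both curvature conditions and contains $X$. Finally, $(\C,e^{|z|^2}|dz|^2)$ shows that $\Ric(g)<0$ does not suffice in (ii).
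\end{rem}

Complete negative K\"ahler-Einstein metrics were constructed from K\"ahler metrics of bounded curvature by Cheng-Yau \cite{CY} and Wu-Yau \cite{WY}. The closest result to (ii) that we know is due to Huang-Lee-Tam \cite{HLT}. They allow Hermitian metrics and impose no sign on the bisectional curvature. However, they need a lower bound on it, bounds on the torsion and its $\bar\p$-derivative, and an exhaustion function with bounded gradient and complex Hessian. Very recently Yin \cite{Yin} treated complete metrics without curvature bounds, provided they are K\"ahler and their nonpositive Ricci curvature is pointwise pinched and not identically zero. None of these assumptions is available here.

In place of a flow we use maximal solutions of scalar elliptic equations. Lower bounds for their complex Hessians come from a maximum principle for a Poletsky functional \cite{Pol} on holomorphic discs. Varying an extremal disc along a holomorphic frame which is unitary on the boundary is the method of OpenAI \cite{OAI} for compact hyperbolic K\"ahler manifolds. Li-Sun-Wang-Zhou \cite{LSWZ} and Qin-Tian \cite{QT} adapted it to compact Hermitian manifolds by using a boundary energy. The new difficulty here is that a disc with boundary in a fixed compact set may pass through regions of uncontrolled geometry. Proposition \ref{frame} overcomes this by constructing frames whose estimates depend only on the geometry near that compact set.

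Here is an outline. Section 2 fixes notation, and section 3 contains the frame estimate. In sections 4 and 5, we introduce the elliptic equations and prove the maximum principle. Parts (i) and (ii) of Theorem \ref{main} are proved in sections 6 and 7.

\section{Chern connection and holomorphic discs}

Throughout, $(M,g)$ is as in Theorem \ref{main}, with Chern connection $\nabla$ and Chern curvature $R$. We identify real $(1,1)$-forms with Hermitian forms and write $\alpha(X)=\alpha_{i\bar j}X^i\overline{X^j}$. Put
$$\theta=-\Ric(g),\qquad \theta_u=\theta+\ddb u,\qquad \Delta u=\tr_g\ddb u .$$
The Hermitian form $R(X,\bar X,\cdot,\cdot)$ is nonpositive and has trace $-\theta(X)$. Hence $\theta\ge0$ and
\begin{equation}\label{curv}
-\theta(X)\,g\le R(X,\bar X,\cdot,\cdot)\le0 .
\end{equation}
By the upper bound, $\log|Z|_g$ is plurisubharmonic for every holomorphic vector field $Z$ along a holomorphic map into $M$.

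Let $\Omega\Subset M$ be a smoothly bounded domain, with a smooth defining function $d$ such that $0<d\le1$ on $\Omega$. The metric $h=d^{-2}g$ is complete on $\Omega$. The following tensors are bounded with respect to $h$: the torsion and curvature of $h$, the difference $\nabla^h-\nabla$, and $\theta,\nabla\theta$.

Let $\DD$ be the unit disc. We write $\la\cdot\ra$ for the mean over $\p\DD$, $\|\cdot\|$ for the corresponding $L^2$ norm, and $\p_\tau$ for the angular derivative. Let $\cH$ be the algebra of holomorphic functions on $\DD$ with derivative in the Hardy space $H^2$. These are continuous on $\overline\DD$ and have boundary values in $W^{1,2}$. Let $\cD$ be the set of continuous maps $f:\overline\DD\to M$, holomorphic on $\DD$, such that
$$f(\p\DD)\subset\Omega,\qquad \sup_{r<1}\la|f'(r\,\cdot)|_g^2\ra<\infty .$$
When $f$ is understood, $\la u\ra$ means $\la u\circ f\ra$.

By \cite[Theorem 1.2]{For}, the graph of a continuous map $f:\overline\DD\to M$ which is holomorphic on $\DD$ has a neighbourhood in $\C\times M$ that is biholomorphic, over $\C$, to an open subset of $\C\times\C^n$. (The vector bundle in that theorem is trivial over a disc.) Thus $f(z)=\Gamma(z,\xi(z))$, where $\Gamma$ is holomorphic and each $\Gamma(z,\cdot)$ is a coordinate chart. For $f\in\cD$ we have $\xi\in\cH^n$. A \emph{variation field} is a section $Z$ of $f^*T^{1,0}M$ with components in $\cH$. It generates the family $f_t=\Gamma(z,\xi+tZ)\in\cD$ for small $t\in\C$. For a functional $I$ we put
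$$\p I(Z)=\p_tI(f_t)|_{t=0},\qquad \cL I(Z)=\p_t\p_{\bar t}I(f_t)|_{t=0}.$$
We abbreviate $\nabla_{\p/\p z}Z$ to $\nabla Z$.

Let $\mu_f=\frac2\pi\theta(f')\,dx\,dy$. For a real $(1,1)$-form $\alpha$ and $N\ge1$, define
\begin{gather*}
T_\alpha(f)=\frac2\pi\int_\DD\log\frac1{|z|}\,\alpha(f')\,dx\,dy,\qquad A(f)=\mu_f(\DD),\\
E(f)=\la|f'|_h^2\ra,\qquad p_N(f)=N^{-2}E(f)+N^{-1}A(f).
\end{gather*}
Jensen's formula reads
\begin{equation}\label{jensen}
T_{\theta_u}(f)=T_\theta(f)+\la u\ra-u(f(0)).
\end{equation}

\begin{lma}\label{variation}
We have $\cL T_\theta(Z)=\la\theta(Z)\ra-\theta(Z(0))$. Suppose that $p_N(f)<1$, and put $q=p_N(f)^{1/2}+N^{-1}$. If $|Z|_h\le C_0$ on $\p\DD$ and $\la|\nabla Z|_h^2\ra\le C_0N^2q^2$, then
$$|\p p_N(Z)|+|\cL p_N(Z)|\le C(g,\Omega,C_0)\,q .$$
\end{lma}

\begin{proof}
Let $\phi$ be the logarithm of the Gram determinant of the frame $\p\Gamma/\p\xi^i$, so that $\Gamma^*\theta=\ddb\phi$. With $\phi_t(z)=\phi(z,\xi+tZ)$, we have
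$$T_\theta(f_t)=\la\phi_t\ra-\phi_t(0),\qquad A(f_t)=2\la\bar z\,\p_{\bar z}\phi_t\ra .$$
This gives the first assertion, and also
$$\p A(Z)=2\la\bar z\,\theta_{i\bar j}Z^i\overline{f'^j}\ra,\qquad \cL A(Z)=2\la\bar z\,\p_{\bar z}(\theta(Z))\ra .$$
Both are at most $C\la|f'|_h+|\nabla Z|_h\ra\le CNq$ in absolute value.

At almost every point of $\p\DD$, the vector $f_t'$ is holomorphic in $t$, and $\nabla^h_tf_t'$ differs from $\nabla_z^hZ$ by the torsion of $h$ evaluated on $Z,f'$. Moreover
$$\p_t\p_{\bar t}|f_t'|_h^2=|\nabla^h_tf_t'|_h^2-R^h(Z,\bar Z,f',\overline{f'}).$$
Hence $|\p E(Z)|+|\cL E(Z)|\le C\la|f'|_h^2+|\nabla Z|_h^2\ra\le CN^2q^2$. Since $q\le2$, the lemma follows.
\end{proof}

\section{A priori estimates for holomorphic frames}

We need a Sobolev form of the classical matrix factorization theorem.

\begin{lma}\label{factor}
Let $W$ be a Hermitian matrix function of class $W^{1,2}$ on $\p\DD$ with $C_0^{-1}I\le W\le C_0I$. There is a matrix $B$ with entries in $\cH$, invertible on $\overline\DD$, such that $B^*WB=I$ on $\p\DD$ and $\|B'\|\le C(n,C_0)\|\p_\tau W\|$.
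\end{lma}

\begin{proof}
For smooth $W$ there is such a factor $B$, smooth on $\overline\DD$; see \cite{WM,Don}. The maximum principle bounds $B$ and $B^{-1}$ in terms of $C_0$. The matrix $Y=B^{-1}\p_\tau B=\sqrt{-1}zB^{-1}B'$ is holomorphic and vanishes at $0$. Therefore
$$2\|Y\|^2=\|Y+Y^*\|^2=\|B^*(\p_\tau W)B\|^2,$$
which is the estimate. In general, mollify $W$. The factors are bounded in $\cH$, so a subsequence converges uniformly and weakly in $\cH$.
\end{proof}

For a frame $Z=(Z_1,\dots,Z_n)$ and a metric $H$, let $Z^*HZ$ denote the Gram matrix.

\begin{prop}\label{frame}
Let $H$ be a $C^1$ Hermitian metric on $\Omega$ with $C_0^{-1}h\le H\le C_0h$ and $|\nabla H|_h\le C_0$. There is $C=C(g,\Omega,C_0)$ with the following property. For every $f\in\cD$ and $N\ge1$ there is a frame $Z$ of variation fields such that, with $p=p_N(f)$,
\begin{enumerate}
\item[(a)] $Z^*HZ\le I$ on $\p\DD$ and $\la\tr(I-Z^*HZ)\ra\le Cp$;
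\item[(b)] $\log\det(Z^*gZ)(0)\ge-T_\theta(f)-\la\log\det_gH\ra-Cp$;
\item[(c)] $\la|\nabla Z|_h^2\ra\le CN^2p$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} By Lemma \ref{factor}, there is a frame $e$ of variation fields such that $G=e^*ge$ equals $I$ on $\p\DD$. By subharmonicity, $G\le I$ on $\DD$. Hence, almost everywhere on $\p\DD$,
$$z\,e^*g\nabla e=z\p_zG=\tfrac12\p_rG\ge0 .$$
The norm of a nonnegative matrix is at most its trace, so
$$|\nabla e|_g\le b:=\p_r\log\det G\quad\text{on }\p\DD.$$
The function $\log\det G$ vanishes on $\p\DD$ and satisfies $\p_z\p_{\bar z}\log\det G=\theta(f')$. Jensen's formula, and Green's formula against harmonic polynomials, give
\begin{equation}\label{green}
\log\det G(0)=-T_\theta(f),\qquad b(\omega)=\int_\DD k_\zeta(\omega)\,d\mu_f(\zeta).
\end{equation}
Here $k_\zeta(\omega)=(1-|\zeta|^2)/|\omega-\zeta|^2$ is the Poisson kernel.

Let $m$ be the Poisson integral of the boundary values of $|f'|_g$. Then $|f'|_g\le m$ on $\DD$. Write $m^\#$ for the radial maximal function. The Hardy-Littlewood theorem gives $\|m^\#\|^2\le CE(f)$. Let $\mu_1$ be the restriction of $\mu_f$ to the set
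$$D_1=\{\zeta\in\DD:(1-|\zeta|)m(\zeta)\le1\},$$
and let $\mu_2=\mu_f-\mu_1$. Split $b=b_1+b_2$ accordingly.

{\bf Step 2.} We show that
\begin{equation}\label{b1}
\|b_1\|^2\le CE(f).
\end{equation}
Let $\zeta\in D_1$ and $\varphi(z)=(z+\zeta)/(1+\bar\zeta z)$. On a half-disc where $\operatorname{Re}(\bar\zeta z)\ge0$ we have $|\varphi'|\le2(1-|\zeta|)$. The circular means of $m\circ\varphi$ all equal $m(\zeta)$. So along some radius of this half-disc, the integral of $m\circ\varphi$ is at most $2m(\zeta)$. The image of that radius under $f\circ\varphi$ joins $f(\zeta)$ to $\Omega$ and has length bounded by an absolute constant.

Since $g$ is complete, $f(D_1)$ therefore lies in a compact set independent of $f$. Thus $\theta(f')\le Cm^2$ on $D_1$. If $k\ge0$ is in $L^2(\p\DD)$, extended harmonically, then
\begin{align*}
\la kb_1\ra=\int k\,d\mu_1&\le C\Big\la k^\#\int_0^1\min\{m^\#,(1-r)^{-1}\}^2dr\Big\ra\\
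&\le 2C\la k^\#m^\#\ra\le C'\|k\|E(f)^{1/2}.
\end{align*}
This proves \eqref{b1}.

{\bf Step 3.} As $m(\zeta)=O((1-|\zeta|)^{-1/2})$, the measure $\mu_2$ has compact support in $\DD$, so $b_2$ is smooth. We show that
\begin{equation}\label{b2}
|\p_\tau b_2|\le50\,m^\#b_2 .
\end{equation}
Let $\zeta\in\DD\setminus D_1$ and $\omega\in\p\DD$. Put $s=1-|\zeta|$, $t=|\omega-\zeta|\ge s$ and $\zeta'=(1-t/2)\omega$. For all $\omega'\in\p\DD$ we have $|\omega'-\zeta'|\le\frac{5t}{2s}|\omega'-\zeta|$. Hence $k_\zeta\le25(t/s)k_{\zeta'}$, and so
$$1<s\,m(\zeta)\le25\,t\,m^\#(\omega).$$
It follows that $|\p_\tau k_\zeta(\omega)|\le2k_\zeta(\omega)/t\le50\,m^\#(\omega)k_\zeta(\omega)$. Integration against $\mu_2$ gives \eqref{b2}.

Let $a$ be the outer function with $|a|=(1+b_2/N)^{-1}$ on $\p\DD$. We have $\la b_2\ra\le A(f)\le Np$ and $|a|^2b_2^2\le Nb_2$. Also $\|a'\|\le\sqrt2\|\p_\tau\log|a|\|\le C\|m^\#\|$ by \eqref{b2}. Together with \eqref{b1}, this yields
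\begin{equation}\label{damp}
\tfrac12\la1-|a|^2\ra\le-\log|a(0)|\le p,\qquad \|a'\|^2+\|ab\|^2\le CN^2p .
\end{equation}

{\bf Step 4.} Let $o$ be the outer function with $|o|=d\circ f$ on $\p\DD$. Then $\|o'/o\|^2=2\|\p_\tau\log(d\circ f)\|^2\le CE(f)$. By \eqref{damp}, the frame $Y=aoe$ satisfies $Y^*hY=|a|^2I$ on $\p\DD$ and $\la|\nabla Y|_h^2\ra\le CN^2p$. Put
$$W=Y^*HY+(1-|a|^2)I .$$
Then $C^{-1}I\le W\le CI$, $\|\p_\tau W\|^2\le CN^2p$, and
$$\log\det W\le\log\det\nolimits_hH+C(1-|a|^2).$$
Take $B$ from Lemma \ref{factor} and let $Z=YB$. Then (c) holds. Since $Z^*HZ=I-(1-|a|^2)B^*B$ on $\p\DD$, so does (a). Finally, by \eqref{green},
$$\log\det(Z^*gZ)(0)=2n\log|a(0)|+2n\la\log d\ra-T_\theta(f)-\la\log\det W\ra .$$
As $\det_gH=d^{-2n}\det_hH$, this gives (b).
\end{proof}

\section{Maximal solutions}

For $1\le L\le\infty$, let $\cP_L$ be the convex set of positive Hermitian tensors $P=(P^{i\bar j})$ whose eigenvalues with respect to $g$ are at most $L$ and have product at least $1$. Define
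$$\cB_L(\alpha)=\inf_{P\in\cP_L}\tr(P\alpha).$$
This operator is concave and nondecreasing in $\alpha$, and nonincreasing in $L$. It is uniformly elliptic for $L<\infty$, and $\cB_1=\tr_g$. We have $\cB_\infty(\alpha)=n(\det_g\alpha)^{1/n}$ if $\alpha\ge0$, and $\cB_\infty(\alpha)=-\infty$ otherwise.

Given $v\in C^2(M)$ with $\theta_v\ge0$, we consider the equation
\begin{equation}\label{eq}
\cB_L(\theta_u)=F(u,x),\qquad F(t,x)=e^{\sigma v(x)}\Lambda(t-v(x)),
\end{equation}
of one of two types:
\begin{enumerate}
\item[\bf(I)] $\Lambda(t)=e^t-1$ and $\sigma=\lambda=1$;
\item[\bf(II)] $\Lambda(t)=e^{\lambda t}$, where $\sigma\in\{1,1/n\}$ and $\lambda\ge\sigma$.
\end{enumerate}
In both cases $F$ is strictly increasing in $t$. Where $\Lambda>0$, the function $\log\Lambda$ is concave and $(\log\Lambda)'\ge\lambda$.

Subsolutions are understood in the viscosity sense: $u$ is upper semicontinuous, and $\cB_L(\theta_Y)\ge F(u(x),x)$ at $x$ whenever a $C^2$ function $Y$ touches $u$ from above at $x$. For $L<\infty$ we use Perron's method \cite{CIL}, the Krylov-Safonov Harnack inequality, and the interior $C^{2,\alpha}$ theory of concave uniformly elliptic equations \cite{CC}. We begin with solutions of Loewner-Nirenberg type \cite{LN}.

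\begin{lma}\label{large}
Let $L<\infty$. Equation \eqref{eq} has a solution $\psi=\psi_{\Omega,L}\in C^{2,\alpha}_{loc}(\Omega)$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi+\frac2\lambda\log d$ and $|\p\psi|_h$ are bounded. The form $\theta_\psi$ is bounded and uniformly H\"older continuous with respect to $h$.
\item[(b)] Every subsolution defined near $\overline\Omega$ is at most $\psi$ on $\Omega$.
\end{enumerate}
\end{lma}

\begin{proof}
As $M$ is noncompact, there is a smooth function without critical points near $\overline\Omega$. Exponentiating a large multiple of it and rescaling, we get $\rho$ with $\cB_L(\ddb\rho)\ge1$ on $\overline\Omega$. Let
$$\psi^\pm=-\tfrac2\lambda\log d+C_1\rho\pm C_2 .$$
We have $\ddb(-\log d)=d^{-2}\sqrt{-1}\p d\wedge\bar\p d-d^{-1}\ddb d$. So for large $C_1$, the function $d^2\cB_L(\theta_{\psi^\pm})$ lies between two positive constants. For large $C_2$, then, $\psi^-$ is a subsolution and $\psi^+$ is a supersolution. Perron's method gives a solution between them. Interior estimates, rescaled on balls of radius comparable to $d$, give (a). If $u$ is a subsolution, then $u-\psi$ attains its maximum in $\Omega$. There $F(\psi,x)\ge F(u,x)$, which proves (b).
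\end{proof}

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smoothly bounded domains. By (b), $\psi_{\Omega_j,L}$ decreases in both $j$ and $L$. Suppose that $L<\infty$ is fixed and $\psi_{\Omega_j,L}$ stays bounded below at one point. By the Harnack inequality and interior estimates, it then converges in $C^2_{loc}$ to a $C^{2,\alpha}_{loc}$ solution on $M$. We call this limit the \emph{maximal solution}. For type (I) it always exists and is at least $v$, because $v$ is a subsolution.

For $L=\infty$, the maximal solution means $u=\lim_j\psi_{\Omega_j,j}$, provided that this is finite everywhere. A decreasing limit of subsolutions is a subsolution. So $u$ is a subsolution for each finite $L$, and hence for $L=\infty$. By (b) it is the largest one. We will see in section 7 that it does solve the equation in the case we need.

\section{A maximum principle on the space of discs}

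Fix $\Omega$, a finite $L$ and $\e>0$, and put $\psi=\psi_{\Omega,L}+\e$. For $f\in\cD$ define
$$J(f)=\la\psi\ra+T_\theta(f),\qquad J_N(f)=J(f)+\Phi(p_N(f)),$$
where $\Phi(p)=-2n\log(1-p)$ for $p<1$ and $\Phi(p)=+\infty$ otherwise.

\begin{lma}\label{maximizer}
Let $\Theta:\cD\to[-\infty,\infty)$ be not identically $-\infty$. Suppose that on each set $\{E\le C\}$ it is bounded above and upper semicontinuous for uniform convergence. Then for large $N$, $\Theta-J_N$ attains a finite maximum $S_N$ at some $f_N$, and $S_N\to S:=\sup(\Theta-J)$. If $S<\infty$, then $p_N(f_N)\to0$.
\end{lma}

\begin{proof}
By subharmonicity,
\begin{equation}\label{deriv}
\la|f'(r\,\cdot)|_g^2\ra\le E(f),\qquad |f'(z)|_g^2\le2E(f)/(1-|z|).
\end{equation}
Along a maximizing sequence, $E\le N^2$ and $\la\psi\ra$ is bounded. So the boundary curves have bounded $h$-length and meet a fixed compact subset of $\Omega$. Since $h$ is complete, they stay in a compact subset of $\Omega$.

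By \eqref{deriv}, the discs are uniformly $\frac12$-H\"older on $\overline\DD$. Since $g$ is complete, a subsequence converges uniformly. In a chart $\Gamma$ for the limit, the derivatives converge weakly in $H^2$. Hence the limit lies in $\cD$, and $E$ is lower semicontinuous along the subsequence. So are $A$ and $T_\theta$, by Fatou's lemma. Thus the limit is a maximizer.

Finally $p_N(f)\to0$ for each fixed $f$, so $S_N\to S$. The last assertion follows from $\Phi(p_N(f_N))\le S-S_N$.
\end{proof}

By \eqref{deriv}, on $\{E\le C\}$ the centre $f(0)$ stays in a compact set, and $T_g(f)$ and $|f'(0)|_g$ are bounded and continuous. This verifies the hypothesis on $\Theta$ in both applications below.

\begin{lma}\label{second}
Let $f\in\cD$ with $p=p_N(f)<1$. Put
$$x=f(0),\qquad q=p^{1/2}+N^{-1},\qquad \gamma=\la\log F(\psi,\cdot)\ra .$$
There is a space $\mathcal Z$ of variation fields, mapped isomorphically onto $T^{1,0}_xM$ by evaluation at $0$, and a Hermitian form $Q$ on $T_x^{1,0}M$, such that for $Z\in\mathcal Z$,
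\begin{equation}\label{levi}
\cL J_N(Z)+\theta(Z(0))\le Q(Z(0)),\qquad \cL J_N(zZ)\le Q(Z(0)).
\end{equation}
If $Q\ge0$, then
\begin{equation}\label{Qbound}
\begin{split}
\cB_L(Q)&\le e^{\gamma+T_\theta(f)}\big(1+Cq(1-p)^{-2}\big),\\
\cB_\infty(Q)&\le e^{\gamma+T_\theta(f)/n}\big(1+Cq(1-p)^{-2}\big).
\end{split}
\end{equation}
The constant $C$ is independent of $f$ and $N$.
\end{lma}

\begin{proof}
Both $F(\psi,\cdot)$ and $F(\psi,\cdot)-\cB_L(\theta_\psi)$ are comparable to $d^{-2}$. Cover $\Omega$, with bounded overlap, by $h$-balls of a small fixed radius. On each ball, take the tensor realizing $\cB_L(\theta_\psi)$ at the centre, and extend it by keeping it constant in a $g$-unitary frame. Patch these tensors by a partition of unity with bounded $h$-gradients. By Lemma \ref{large}(a), we obtain a field $P\in\cP_L$ with $\tr(P\theta_\psi)\le F(\psi,\cdot)$, such that
$$H=F(\psi,\cdot)P^{-1}$$
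satisfies the assumptions of Proposition \ref{frame}. Note that $\tr_H\theta_\psi\le1$.

Let $Z_1,\dots,Z_n$ be the resulting frame and $\mathcal Z$ its span. For $Z=\sum c_iZ_i$ put
$$Q(Z(0))=\la\theta_\psi(Z)\ra+C_1q(1-p)^{-2}|c|^2 .$$
Lemma \ref{variation} applies to $Z$ and to $zZ$ when $|c|=1$. Since $\Phi'+\Phi''\le4n(1-p)^{-2}$, it gives \eqref{levi} for large $C_1$. As $\theta_\psi$ is $h$-bounded, Proposition \ref{frame}(a) gives $\sum\la\theta_\psi(Z_i)\ra\le\la\tr_H\theta_\psi\ra+Cp$. Hence the tensor $P_0=e^\gamma\sum Z_i(0)\otimes\overline{Z_i(0)}$ satisfies
$$\tr(P_0Q)\le e^\gamma\big(1+Cq(1-p)^{-2}\big).$$

Since $\det_gH\le F(\psi,\cdot)^n$, Proposition \ref{frame}(b) gives $\det P_0\ge e^{-T_\theta(f)-Cp}$. Testing $\cB_\infty$ with $P_0/(\det P_0)^{1/n}$ proves the second inequality in \eqref{Qbound}.

On $\p\DD$ we have $|Z|_g^2\le L|c|^2/F(\psi,\cdot)$. As $\log|Z|_g$ is subharmonic, $|Z(0)|_g^2\le Le^{-\gamma}|c|^2$. So the eigenvalues of $P_0$ are at most $L$. If their product is less than $1$, increase them, keeping each at most $L$, until it equals $1$. This produces $P_1\in\cP_L$ with $P_1\le e^{T_\theta(f)+Cp}P_0$, and the first inequality follows.
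\end{proof}

We can now bound the complex Hessian of a maximal solution from below.

\begin{thm}\label{psh}
Suppose $\theta_v\ge\delta g$ with $\delta\ge0$. Let $u$ be the maximal solution of \eqref{eq}, where either $L<\infty$ and $\sigma=1$, or $L=\infty$ and $\sigma=1/n$. Then, in the sense of currents,
$$\theta_u\ge cg,\qquad c=(1-\sigma/\lambda)\delta .$$
\end{thm}

\begin{proof}
Let $\Omega=\Omega_j$, and let $\psi-\e$ be the $j$-th term of the sequence defining $u$. We apply Lemma \ref{maximizer} to
$$\Theta(f)=u(f(0))+cT_g(f).$$
It is enough to show that $S\le0$. Indeed, letting $\e\to0$ and $j\to\infty$ then gives $u(f(0))\le\la u\ra+T_{\theta-cg}(f)$ for every disc $f$, and small discs give the assertion.

Suppose that $0<S\le\infty$, and take $N$ so large that $S_N>0$. Apply Lemma \ref{second} to $f=f_N$, and write $T=T_\theta(f)$. The curvature assumption makes $T_g$ plurisubharmonic along holomorphic families of discs. The fields $zZ$ fix the centre, so maximality and \eqref{levi} give $Q\ge0$.

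Next let $f_t$, $t\in\C^n$, be the family generated by a basis of $\mathcal Z$. The map $t\mapsto f_t(0)$ is a chart at $x$. In this chart, the $C^2$ function
$$Y=S_N+J_N(f_t)-cT_g(f_t)$$
touches $u$ from above at $x$. By \eqref{levi}, $\theta_Y\le Q$ at $x$. Since $u$ is a subsolution, \eqref{Qbound} gives, in both cases,
\begin{equation}\label{upper}
F(u(x),x)\le e^{\gamma+\sigma T}\big(1+Cq(1-p)^{-2}\big).
\end{equation}

Put $T'=T_{\theta_v}(f)\ge\delta T_g(f)$. By \eqref{jensen}, $v(x)=\la v\ra+T-T'$. Hence
$$u(x)-v(x)=\la\psi-v\ra+\big(T'-cT_g(f)\big)+\Phi(p)+S_N,$$
and the last three terms are nonnegative. By concavity, $\gamma\le\sigma\la v\ra+\log\Lambda(\la\psi-v\ra)$. Using $(\log\Lambda)'\ge\lambda$, we get
\begin{align*}
\log F(u(x),x)&\ge\gamma+\sigma T+(\lambda-\sigma)T'-\lambda cT_g(f)+\lambda\big(\Phi(p)+S_N\big)\\
&\ge\gamma+\sigma T-2\log(1-p)+\lambda S_N .
\end{align*}
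The last step uses the choice of $c$ and $n\lambda\ge1$. Comparing with \eqref{upper},
$$e^{\lambda S_N}\le1+Cq .$$
Since $q\le2$, this first shows that $S<\infty$. Lemma \ref{maximizer} then shows that $q\to0$ as $N\to\infty$. Hence $S\le0$, a contradiction.
\end{proof}

\section{Existence of a complete K\"ahler metric}

We first obtain strict positivity from the equation of type (I) with $L=1$. The local computation is a tensor form of the Aubin-Yau inequality.

\begin{prop}\label{strict}
Let $v\in C^{2,\alpha}_{loc}(M)$, with $\theta_v\ge0$ everywhere and $\theta_v>0$ at some point. Let $w$ be the maximal solution of $\tr_g\theta_w=e^w-e^v$. Then $\eta=\theta_w$ is positive on $M$, and
\begin{equation}\label{logdet}
\Delta\log\det\nolimits_g\eta\le ne^w-e^v\tr_\eta\theta_v .
\end{equation}
\end{prop}

\begin{proof}
Schauder theory gives $w\in C^4$, and Theorem \ref{psh} gives $\eta\ge0$. We have $w\ge v$, and $v$ is a subsolution but not a solution. So $w>v$ by the strong maximum principle. Put $s=e^w-e^v>0$ and $G=sg$. Then $G^{k\bar l}\eta_{k\bar l}=1$.

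Fix $x$ and $X\in T_x^{1,0}M$. Take coordinates centred at $x$ with $G_{k\bar l}(x)=\delta_{kl}$, and extend $X$ to the holomorphic field
$$\tilde X^i=X^i+\sum_k(\p_XG^{i\bar k})(x)\,z^k .$$
At $x$ we have
$$\p_X\p_{\bar X}G^{k\bar l}=R^G_{X\bar Xl\bar k}+\sum_i\p_i\tilde X^k\,\overline{\p_i\tilde X^l}.$$
Apply $\p_X\p_{\bar X}$ to $G^{k\bar l}\eta_{k\bar l}=1$, and use $d\eta=0$ to exchange indices in the derivatives of $\eta$. The result is
$$s^{-1}\Delta\big(\eta(\tilde X)\big)+\sum_{k,l}R^G_{X\bar Xl\bar k}\,\eta_{k\bar l}=0\quad\text{at }x .$$
By \eqref{curv} and the conformal change formula, $R^G(X,\bar X,\cdot,\cdot)\ge-\theta_{\log s}(X)G$. Since $\log(e^w-e^v)$ is concave in $(w,v)$, we also have $s\,\theta_{\log s}\le e^w\eta-e^v\theta_v$. Therefore
\begin{equation}\label{tensor}
\Delta\big(\eta(\tilde X)\big)\le e^w\eta(X)-e^v\theta_v(X)\quad\text{at }x.
\end{equation}

Let $\nu\ge0$ be the least eigenvalue of $\eta$ with respect to $g$, and let $X$ be a corresponding unit eigenvector at $x$. The function $\eta(\tilde X)/|\tilde X|_g^2$ touches $\nu$ from above at $x$. The derivatives of $|\tilde X|_g^2$ are bounded locally uniformly in $x$. So \eqref{tensor} shows that locally $\Delta\nu\le C(\nu+|\p\nu|)$ in the viscosity sense. By the strong maximum principle, either $\nu>0$ or $\nu\equiv0$. But if $\nu(x)=0$, then $\eta(\tilde X)$ has a minimum at $x$, and \eqref{tensor} forces $\theta_v(X)=0$. This cannot happen where $\theta_v>0$. Hence $\eta>0$.

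Finally, extend an $\eta$-unitary basis $X_1,\dots,X_n$ at $x$ as above. Near $x$,
$$\log\det\nolimits_g\eta+\log\det(\tilde X^*g\tilde X)=\log\det(\tilde X^*\eta\tilde X)\le\sum_i\eta(\tilde X_i)-n,$$
with equality at $x$. The second term on the left has complex Hessian $\theta\ge0$. So \eqref{logdet} follows by summing \eqref{tensor}.
\end{proof}

From now on, $V$ denotes the maximal solution of
$$\tr_g\theta_V=e^V-1,$$
and $V_j\downarrow V$ are the solutions on $\Omega_j$ given by Lemma \ref{large}. Then $V\ge0$ is smooth. Proposition \ref{strict} with $v=0$ shows that $\theta_V$ is a K\"ahler metric.

To make the metric complete, we need to control the small eigenvalues. For this we use the equation of type (II)
\begin{equation}\label{eqL}
\cB_L(\theta_u)=e^{V+\lambda(u-V)}
\end{equation}
with $L$ large. The main point is a lower bound independent of $L$.

\begin{prop}\label{lower}
For every nonempty compact $K\subset M$ there are $\lambda\ge1$ and $C$ such that, for all finite $L$, the maximal solution $u$ of \eqref{eqL} exists and $u\ge-C$ on $K$.
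\end{prop}

\begin{proof}
Here constants depend only on $g$ and $K$. Put $X(f)=\log(1+|f'(0)|_g^2)$ and $T'(f)=T_{\theta_V}(f)\ge0$. We first use a logarithmic pole, as in Sibony \cite{Sib}. For $y\in K$, cut off the function $\log|z-z(y)|^2$ in a small coordinate ball. This gives $\ell\le0$ on $M$ with $\kappa\ddb\ell\ge-\theta_V$, where $\kappa>0$ is independent of $y$. If $f(0)=y$ and $f'(0)\ne0$, apply Jensen's formula to $\ell\circ f-\log|z|^2$. We obtain
\begin{equation}\label{pole}
\kappa X(f)\le T'(f)+C,
\end{equation}
which also holds when $f'(0)=0$. Set $\lambda=2+4/\kappa$.

Let $y\in K\subset\Omega$ and $\psi=\psi_{\Omega,L}+1$. Let $\Theta(f)=\frac\kappa2X(f)$ if $f(0)=y$, and $\Theta(f)=-\infty$ otherwise. By \eqref{jensen} and \eqref{pole},
\begin{equation}\label{TJ}
\Theta(f)-J(f)\le-\la\psi-V\ra-\tfrac12T'(f)+C .
\end{equation}
In particular $S<\infty$, so $p_N(f_N)\to0$. Choose $N$ so large that the last factor in \eqref{Qbound} is at most $2$ for $f=f_N$.

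The variation $zZ$ fixes $f(0)$ and moves $f'(0)$ with velocity $Z(0)$. Hence $\cL X(zZ)\ge e^{-2X}|Z(0)|_g^2$. By maximality and \eqref{levi}, $Q\ge\frac\kappa2e^{-2X}g$. The second inequality in \eqref{Qbound} now gives
$$-2X(f)-C\le\gamma+T_\theta(f)=\lambda\la\psi-V\ra+T'(f)+V(y).$$
By \eqref{pole} and the choice of $\lambda$, this implies $\la\psi-V\ra\ge-\frac12T'(f)-C$. So $S_N\le C$ by \eqref{TJ}. The constant disc at $y$ shows that $S_N\ge-\psi(y)$. Thus $\psi_{\Omega,L}(y)\ge-C-1$ for all $\Omega\supset K$ and all finite $L$.
\end{proof}

\begin{prop}\label{long}
For every nonempty compact $K\subset M$ there is $C_K$ with the following property. For every $R>0$ there is $U\in C^2(M)$ such that $\theta_U>0$, $|U|\le C_K$ on $K$, and every divergent curve starting in $K$ has $\theta_U$-length at least $R$.
\end{prop}

\begin{proof}
Let $\lambda$ and $u$ be as in Proposition \ref{lower}, with $L$ to be chosen. By Theorem \ref{psh}, $\theta_u\ge0$. Apply Proposition \ref{strict} with $v=(u+V)/2$ to obtain $w$ and $\eta=\theta_w>0$. Then
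\begin{equation}\label{order}
u\le V,\qquad u\le v\le w\le V+\log2 .
\end{equation}
Indeed, at a positive maximum of $u-V_j$ we would have $\tr_g\theta_u\ge\cB_L(\theta_u)\ge e^u>\tr_g\theta_{V_j}$, which is impossible. So $u\le v\le V$. Likewise, at a positive maximum of $w-\log2-V_j$ we would have $\tr_g\theta_w\ge2e^{V_j}-e^V>\tr_g\theta_{V_j}$.

\begin{claim}
There is $c=c(n,\lambda)>0$ such that, for every compact $K'$ and all sufficiently large $L$,
\begin{equation}\label{eta}
\eta\ge c\,e^{-n(\lambda+2)(V+|u|)}g\quad\text{on }K'.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Choose $j$ with $K'\subset\Omega_j$ and $V_j\le V+1$ on $K'$. Put
$$\zeta=-\tfrac1n\log\det\nolimits_g\eta,\qquad D=V_j-u\ge0,\qquad Y=\zeta-(\lambda+1)D .$$
Then $\Delta D\le e^{V_j}$, and $Y$ attains its maximum over $\Omega_j$ at some point $x$. By \eqref{logdet} and \eqref{order},
\begin{equation}\label{atmax}
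\tr_\eta(\theta_u+\theta_V)\le C_1e^D\quad\text{at }x,\qquad C_1=2n(\lambda+3).
\end{equation}

Suppose $Y(x)>0$, so that $D<\zeta/2$ at $x$. On $\overline\Omega_j$ we have $\tr_\eta\theta_V\ge c_je^\zeta$ by the arithmetic-geometric mean inequality. Hence \eqref{atmax} bounds $\zeta(x)$ from above, independently of $L$. As $\tr_g\eta\le2e^V$, the eigenvalues of $\eta(x)$ lie between positive constants independent of $L$. So $e^{-\zeta}\eta^{-1}\in\cP_L$ at $x$, once $L$ is large in terms of $j$ and $\lambda$. Then \eqref{eqL} gives
$$\tr_\eta\theta_u\ge e^\zeta\cB_L(\theta_u)\ge e^{\zeta-\lambda D}\quad\text{at }x,$$
and \eqref{atmax} gives $Y(x)\le\log C_1$.

So in any case $Y\le\log C_1$ on $\Omega_j$. The least eigenvalue of $\eta$ is at least $e^{-n\zeta}(2e^V)^{1-n}$, and \eqref{eta} follows.
\end{proof}

Choose $\chi$ with $\chi'(t)=\frac12+\frac1\pi\arctan t$, and put $U=\frac13(w+\chi(u)+\chi(V))$. By Proposition \ref{lower} and \eqref{order}, $u$, $w$ and $U$ are bounded on $K$ independently of $L$. Since $0<\chi'<1$ and $\theta,\theta_u,\theta_V\ge0$,
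$$3\theta_U\ge\eta+\frac{\sqrt{-1}\p u\wedge\bar\p u}{\pi(1+u^2)}+\frac{\sqrt{-1}\p V\wedge\bar\p V}{\pi(1+V^2)} .$$
Consider a curve which starts in $K$ and has $\theta_U$-length less than $R$. Because $\int dt/\sqrt{1+t^2}$ diverges, $|u|$ and $V$ are bounded along it in terms of $K$ and $R$ only. As long as it stays in a set where \eqref{eta} holds, its $g$-length is therefore at most some $R'=R'(K,R)$.

Let $K'$ be the closed $(R'+1)$-neighbourhood of $K$ with respect to $g$, which is compact. Choose $L$ by the Claim. Then the curve cannot leave $K'$, so it is not divergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Exhaust $M$ by nonempty compact sets $K_j$, $j\ge0$, with $K_{j-1}\subset\operatorname{int}K_j$. For $j\ge1$ let $a_j=2^{-j-1}/(1+C_{K_j})$, and let $a_0=1-\sum_{j\ge1}a_j>0$. Let $U_j$ be given by Proposition \ref{long} for $K_j$ and $R=j/\sqrt{a_j}$. The series
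$$U_\infty=a_0V+\sum_{j\ge1}a_jU_j$$
converges locally uniformly. Take continuous functions $0\le\xi_j\le1$, equal to $0$ on $K_{j-1}$ and to $1$ outside $K_j$. As currents,
$$\theta_{U_\infty}\ge\beta:=a_0\theta_V+\sum_{j\ge1}a_j\xi_j\theta_{U_j}.$$
The last sum is locally finite, so $\beta$ is a continuous Hermitian metric. A divergent curve meets $K_j$ for all large $j$, and after its last visit it has $\beta$-length at least $j$. So $\beta$ is complete.

Richberg's theorem \cite{Ri} (see also \cite{Dem}) says that a continuous function whose complex Hessian is bounded below by a continuous form can be smoothed, with a loss in this bound smaller than any prescribed continuous positive form. We thus obtain $U\in C^\infty(M)$ with $\theta_U\ge\beta/2$. This is a complete K\"ahler metric.
\end{proof}

\section{Existence of a complete K\"ahler-Einstein metric}

Assume now that $\theta\ge\delta_0g$ outside a compact set. Let $\xi$ be a compactly supported smooth function equal to $1$ near that set, and put $v=\kappa\xi V$ with $\kappa>0$ small. Where $\xi\equiv1$ we have $\theta_v=(1-\kappa)\theta+\kappa\theta_V>0$. So $v$ is smooth and bounded, and
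$$\theta_v\ge\delta g\quad\text{on }M$$
for some $\delta>0$. We use \eqref{eq} of type (II) with $L=\infty$, $\sigma=1/n$ and $\lambda=(1+\e)/n$, where $0<\e\le1$:
\begin{equation}\label{MA}
n^n\det\nolimits_g\theta_u=e^{v+(1+\e)(u-v)} .
\end{equation}

\begin{lma}\label{twisted}
Equation \eqref{MA} has a smooth solution $u_\e$ such that $\omega_\e=\theta_{u_\e}$ is a complete K\"ahler metric, with
$$\omega_\e\ge\frac{\e\delta}{1+\e}\,g,\qquad \Ric(\omega_\e)=-(1+\e)\omega_\e+\e\theta_v .$$
Moreover $u_\e\ge v-C_0$, and $u_\e$ is locally bounded above, both uniformly in $\e$.
\end{lma}

\begin{proof}
For large $C_0$, the function $v-C_0$ is a subsolution for all $\e$. So the maximal solution $u$ exists and $u\ge v-C_0$. The barriers in Lemma \ref{large} for $L=1$ give local upper bounds uniform in $\e$. Theorem \ref{psh} gives the lower bound for $\theta_u$. It remains to show that $u$ is a smooth solution. The formula for the Ricci curvature then follows from \eqref{MA}.

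Let $B$ be a small coordinate ball, and choose smooth functions on $\p B$ decreasing to $u$. By \cite{CKNS}, the Dirichlet problems for \eqref{MA} with these data have solutions $u_k\in C^\infty(\overline B)$ with $\theta_{u_k}>0$. By comparison, $u\le u_{k+1}\le u_k$. Replacing $u$ by $\lim u_k$ on $B$ gives a subsolution on $M$ which is at least $u$. Since $u$ is the largest subsolution, $u=\lim u_k$ on $B$. By the monotone convergence theorem of Bedford-Taylor \cite{BT}, $u$ solves \eqref{MA} in the pluripotential sense.

Locally $\theta_u\ge\omega_0$ for a constant K\"ahler form $\omega_0$. Hence $\theta_u\wedge\omega_0^{n-1}\le\theta_u^n$, so $\theta_u$ has locally bounded coefficients. Thus $u\in W^{2,r}_{loc}$ for all finite $r$, and the eigenvalues of $\theta_u$ lie locally between positive constants. Therefore, locally, $\cB_\infty(\theta_u)=\cB_L(\theta_u)$ almost everywhere for some finite $L$. So $u$ is a strong solution, and hence a viscosity solution, of a concave uniformly elliptic equation; compare \cite{Wang}. It follows that $u\in C^{2,\alpha}_{loc}$, and $u$ is smooth by Schauder theory.
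\end{proof}

The lower bound in this lemma degenerates as $\e\to0$. However, $\omega_\e$ is complete with $\Ric(\omega_\e)\ge-2\omega_\e$, and this lets us improve it.

\begin{lma}\label{uniform}
Put $\varphi=u_\e-v+C_0\ge0$. For all $y\in M$ and $R>0$,
$$\tr_{\omega_\e}g\le C(n,\delta,R)\big(1+\varphi(y)\big)\quad\text{on }B_{\omega_\e}(y,R).$$
\end{lma}

\begin{proof}
The function $s=\tr_{\omega_\e}g$ is bounded by Lemma \ref{twisted}. Let $\Delta'=\tr_{\omega_\e}\ddb$, and let $s_t=e^{t\Delta'}s$ be the heat evolution of $s$. Since $g$ has nonpositive bisectional curvature, the Chern-Lu formula \cite{Lu,Yau} gives $\Delta's\ge-2s$. The maximum principle for bounded functions then gives $s\le e^{2t}s_t$.

Next, $\Delta'\varphi=n-\tr_{\omega_\e}\theta_v\le n-\delta s$. So $\varphi+nt$ is a nonnegative supersolution of $(\p_t-\Delta')Y=\delta s$. Comparing it with the Dirichlet solutions on an exhaustion, we get
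$$\delta\int_0^3s_t(y)\,dt\le\varphi(y)+3n .$$
The Li-Yau Harnack inequality \cite{LY} gives $s_1(x)\le C(n,R)s_t(y)$ for $x\in B_{\omega_\e}(y,R)$ and $2\le t\le3$. Combining the three inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The functions $u_\e$ are locally uniformly bounded. Lemma \ref{uniform} at the centre of the ball, together with \eqref{MA}, shows that the metrics $\omega_\e$ are uniformly equivalent to $g$ on each compact set. The regularity argument in Lemma \ref{twisted} therefore gives local estimates of all orders, uniform in $\e$. Along a sequence $\e\to0$, $\omega_\e$ converges locally smoothly to a K\"ahler metric $g_{KE}$ with $\Ric(g_{KE})=-g_{KE}$.

Fix $y\in M$ and $R>0$. A compact arc starting at $y$ with $g_{KE}$-length less than $R$ also has $\omega_\e$-length less than $R$, for small $\e$ in the sequence. By Lemma \ref{uniform}, its $g$-length is bounded by a constant depending only on $y$ and $R$. Since $g$ is complete, $B_{g_{KE}}(y,R)$ is relatively compact. Hence $g_{KE}$ is complete. Uniqueness follows from Yau's Schwarz lemma for volume forms \cite{Yau}.
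\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} Bedford, E.; Taylor, B. A., {\it A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{CC} Caffarelli, L.; Cabr\'e, X., {\it Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CKNS} Caffarelli, L.; Kohn, J. J.; Nirenberg, L.; Spruck, J., {\it The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CY} Cheng, S.-Y.; Yau, S.-T., {\it On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{CIL} Crandall, M.; Ishii, H.; Lions, P.-L., {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Dem} Demailly, J.-P., {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

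\bibitem{Don} Donaldson, S. K., {\it Boundary value problems for Yang-Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem{For} Forstneri\v c, F., {\it Manifolds of holomorphic mappings from strongly pseudoconvex domains}, Asian J. Math. 11 (2007), 113--126.

\bibitem{HLT} Huang, S.; Lee, M.-C.; Tam, L.-F., {\it Instantaneously complete Chern-Ricci flow and K\"ahler-Einstein metrics}, arXiv:1902.04017.

\bibitem{Lee1} Lee, M.-C., {\it Hermitian manifolds with quasi-negative curvature}, arXiv:1810.07325.

\bibitem{Lee2} Lee, M.-C., {\it Second Ricci flow on noncompact Hermitian manifolds}, arXiv:1812.04610.

\bibitem{LY} Li, P.; Yau, S.-T., {\it On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{LSWZ} Li, Y.; Sun, H.; Wang, Z.; Zhou, X., {\it Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem{Liu} Liu, G., {\it Compact K\"ahler manifolds with nonpositive bisectional curvature}, Geom. Funct. Anal. 24 (2014), 1591--1607.

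\bibitem{LN} Loewner, C.; Nirenberg, L., {\it Partial differential equations invariant under conformal or projective transformations}, Contributions to analysis, Academic Press, 1974, 245--272.

\bibitem{Lu} Lu, Y.-C., {\it Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968), 299--312.

\bibitem{OAI} OpenAI, {\it Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem{Pol} Poletsky, E. A., {\it Holomorphic currents}, Indiana Univ. Math. J. 42 (1993), 85--144.

\bibitem{QT} Qin, X.; Tian, Y., {\it Brody hyperbolicity, canonical ampleness, and subvarieties of general type}, arXiv:2611.41453.

\bibitem{Ri} Richberg, R., {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem{Sib} Sibony, N., {\it A class of hyperbolic manifolds}, Ann. of Math. Studies 100, Princeton Univ. Press, 1981, 357--372.

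\bibitem{Wang} Wang, Y., {\it On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem{WM} Wiener, N.; Masani, P., {\it The prediction theory of multivariate stochastic processes I}, Acta Math. 98 (1957), 111--150.

\bibitem{WY} Wu, D.; Yau, S.-T., {\it Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020), 103--133.

\bibitem{Yau} Yau, S.-T., {\it A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\bibitem{Yin} Yin, H., {\it Ricci pinching and complete K\"ahler-Einstein metrics}, arXiv:2612.48618.

\end{thebibliography}

\end{document}
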